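# Optimal Local Access to Random Graphs with Independent Edges, with and without Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Rubinfeld and Yodpinyanee showed that a random graph with independent edge probabilities $p_{uv}$ can be generated on the fly. Their implementation answers Vertex-Pair, Next-Neighbor and Random-Neighbor queries in polylogarithmic time, given sums of $p_{uv}$ and products of $1-p_{uv}$ over intervals. It keeps a growing state, and they asked whether the state can be removed and whether degree queries can be added.

We determine the cost of each of these tasks for general edge probabilities. First, interval sums alone suffice for an exact implementation with $O(\log n)$ expected time per query, which is optimal. Second, we give a *memory-less* implementation with $\widetilde O(n^{1/4})$ time per query for every probability matrix, and we prove a matching $\Omega(n^{1/4})$ lower bound. In fact, polylogarithmic time requires $n^2/\mathrm{poly}(\log n)$ bits of state in the worst case. Third, degree queries cost $\Theta(n)$ probes to the matrix, even with unlimited memory.

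## 1 Introduction

A sub-linear time algorithm running on a random graph sees only a small part of it. How much time, and how much memory, does it take to generate just that part?

We study this question for the general model with independent edges. Let $P=(p_{uv})$ be a symmetric $n\times n$ matrix of probabilities with zero diagonal. The graph $\mathcal G(P)$ contains each edge $\{u,v\}$ independently with probability $p_{uv}$. A *local access implementation* answers the following queries consistently with one sample of $\mathcal G(P)$:

- Vertex-Pair$(u,v)$ tells whether $\{u,v\}$ is an edge.
- Next-Neighbor$(v,a)$ returns the least neighbor of $v$ above $a$, or $n+1$ if there is none.
- Random-Neighbor$(v)$ returns a fresh uniformly random neighbor of $v$, or $\bot$ if there is none.

The main graph theorem of Biswas, Rubinfeld and Yodpinyanee [BRY20, Theorem 1] supports these queries with polylogarithmic resources. (There, $a$ is always the previous answer for $v$.) It assumes access to both $\sum_{u=a}^b p_{vu}$ and $\prod_{u=a}^b(1-p_{vu})$. A Random-Neighbor query evaluates $O(\log^3 n)$ of these quantities with high probability.

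Our algorithms use only the sums, and we call the evaluation of one sum a *probe*. Our lower bounds hold even if products may be probed too. Table 1 collects the results.

| Task | [BRY20] | Upper bound | Lower bound |
|---|---|---|---|
| The three queries, with state | $O(\log^3 n)$ w.h.p., sums and products | $O(\log n)$ expected, $O(\log^2 n)$ w.h.p. | $\Omega(\log n)$ |
| The three queries, memory-less | open | $\widetilde O(n^{1/4})$ | $\Omega(n^{1/4})$ |
| Degree queries | open | $O(n)$ | $\Omega(n)$ |

*Table 1: Probes per query for a general matrix $P$.*

**Implementations with State (Section 3).** We first remove the product hypothesis from the theorem of [BRY20] and make its running time optimal.

**Theorem 1.** *There is an implementation of $\mathcal G(P)$ with no error that supports all three queries using only interval sums. In any fixed sequence of queries, each query takes $O(\log n)$ expected time and probes, and adds $O(1)$ expected words to the state. Against an adaptive adversary, each query takes $O(\log^2 n)$ time with high probability. Every implementation with error at most $1/4$ needs $\Omega(\log n)$ expected probes for Next-Neighbor, and likewise for Random-Neighbor.*

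**Memory-less Implementations (Sections 4 and 5.1).** A memory-less implementation stores nothing between queries, so copies that share a random string describe the same graph without communicating. Finding one for undirected graphs is an open problem of [BRY20, Section 6]. The difficulty is that both endpoints of a rare edge must discover it on their own. Our main result solves the problem for every matrix.

**Theorem 2.** *For every constant $c>0$ there is a memory-less implementation of $\mathcal G(P)$ with error $n^{-c}$ that answers all three queries using $\widetilde O(n^{1/4})$ time and probes with high probability.*

The exponent $1/4$ is optimal, and a small state does not help.

**Theorem 3.** *Suppose an implementation works for every $P$ with error at most $10^{-3}$ and keeps an $S$-bit state between queries. Suppose each Next-Neighbor query makes at most $T\ge1$ probes with probability at least $1-10^{-3}$. Then*
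$$T=\Omega\Big(\min\Big\{n^{1/4},\ \big(n^2/(S+1)\big)^{1/6}\Big\}\Big).$$

Thus memory-less access costs $\widetilde\Theta(n^{1/4})$ probes. Polylogarithmic time requires, in the worst case, almost as much memory as the adjacency matrix, even when public randomness is free.

**Degree Queries (Section 5.2).** Another open problem of [BRY20] asks for degree and $i$-th neighbor queries. Under the hypotheses of their theorem, nothing much better than reading a whole row is possible.

**Theorem 4.** *An implementation that works for every $P$ with error at most $1/20$ needs $\Omega(n)$ probes per Degree query and $\Omega(n/\log n)$ probes per $i$-th neighbor query. This holds for amortized expected cost and with unlimited memory.*

The lower bounds concern implementations that learn $P$ through probes. They do not restrict algorithms designed for one particular model, such as $G(n,p)$.

### 1.1 Related Work

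The implementation of huge random objects goes back to [GGN10]. Later work treats sparse random graphs [NN07], preferential attachment [ELMR17] and random walks [BPR22]. A memory-less generator for $G(n,p)$ together with a maximal independent set, with query time $\mathrm{poly}(\log n)/p$, appears in [BCM+24]. Meng, Wang, Xu and Ogihara [MWXO23] generate rectangle sums of identically distributed Poisson variables. Their construction handles equal edge probabilities, and we use it as a subroutine.

We take skip-sampling and the division of a row into blocks from [ELMR17, BRY20]. Section 3 combines Poisson thinning [LS79] with exponential clocks and Bayes' rule for unexposed edges. The latter device also appears in Yoshida's simulation of walks on a lazily sampled sparsifier [Yos26]. The selection rule in Section 4.1 realizes Shearer's measure [She85, HT13], and its tail bound follows the moment method of [JOR04]. Section 5.1 uses random lifts [AL02], a count of disjoint tuples in the manner of [ET90], and a union bound over stored advice as in time–space tradeoffs [Yao90].

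### 1.2 An Application

Let a graph $H$ be given by sorted adjacency arrays, and keep each of its edges independently with probability $p$. Interval sums can be computed by binary search. Theorem 2 therefore gives a Local Computation Algorithm [RTVX11], with a public random string, for neighbor queries to the sampled subgraph. It takes $\widetilde O(n^{1/4})$ time for all $p$ and all degrees of $H$. The hard instances of Theorem 3 have this form.

## 2 Model and Overview of the Techniques

We write $P(v,I)=\sum_{u\in I}p_{vu}$ for the *mass* of an interval $I$ in row $v$, and $P(v)=P(v,[n])$. "With high probability" (w.h.p.) means with probability $1-n^{-c}$ for any prescribed constant $c$, on which other constants may depend. The notation $\widetilde O$ hides powers of $\log n$.

As in [BRY20, Section 3], we assume exact real arithmetic. Probes, elementary functions and uniform random reals have unit cost.

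**Definition 5.** An *implementation* has probe access to $P$, random access to a public random string $R$, private coins, and a state kept between queries. For every $P$ and every adaptive choice of queries, its answers must agree with a single graph $G$. It has *error* $\epsilon$ if the joint law of $G$ and the answers is within total variation distance $\epsilon$ of the law obtained by drawing $G\sim\mathcal G(P)$ and answering truthfully. It is *memory-less* if it has no state and $G$ is a function of $P$ and $R$.

Our algorithms need no preprocessing. In Theorem 1 the adversary may see all past coins. In Theorem 2, private coins serve only to choose the answer to a Random-Neighbor query.

### 2.1 Implementations with State

Give each neighbor of $v$ a Poisson clock of rate one. The clocks ring in an independent uniform sequence, so the next ring yields a random neighbor, and the degree is never needed. Silence lowers the probability of an unexposed edge by an explicit formula and keeps the edges independent.

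### 2.2 Memory-less Implementations

Suppose all nonzero entries are about $\theta$ and all rows have mass about one. There are two simple strategies. Each endpoint can flip its own coin of bias $\sqrt\theta$ for each pair, which leaves it $\theta^{-1/2}$ pairs to check. Alternatively, we can thin a copy of $G(n,\theta)$, which leaves $\theta n$ pairs. Both cost $n^{1/3}$ at $\theta=n^{-2/3}$.

To reach $T=n^{1/4}$, we give each pair *three* coins, each shared with many other pairs. When $\theta\le T^{-2}$, a segment of its row has bias $1/T$, a segment of its column has bias $1/T$, and a rectangular tile around it has bias $\theta T^2$. A vertex uses its own segments and the tiles to discard pairs in bulk. It checks the remaining $\widetilde O(T)$ pairs one at a time.

Shared coins make the edges dependent. Lemma 10 removes the dependence by a local rule.

### 2.3 Lower Bounds

Cut the matrix into $\sqrt n\times\sqrt n$ blocks, and hide a random perfect matching of total probability one in each. With $T$ probes per vertex, a typical block is inspected by about $T$ of its rows and $T$ of its columns. These span a matching edge with probability about $T^2/\sqrt n$. A constant fraction of the blocks must produce an edge, which forces $T=\Omega(n^{1/4})$.

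### 2.4 Basic Tools

We use two Chernoff bounds. A sum of independent variables in $[0,b]$ with mean at most $\mu$ reaches $x\ge6\mu$ with probability at most $2^{-x/b}$; the same holds for a Poisson variable with $b=1$. A sum of independent Bernoulli variables with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$. A union bound gives the following.

**Lemma 6.** *For a large enough constant $c_1$, the graph $G\sim\mathcal G(P)$ is w.h.p. **typical**: every vertex $v$ has $O(P(v,I)+\log n)$ neighbors in every interval $I$, and at least $P(v,I)/2$ if $P(v,I)\ge c_1\log n$.*

When $n$ is a power of two, *dyadic* intervals are those obtained by repeatedly halving $[n]$. A dyadic rectangle is a product of two of them. For dyadic $B$, the procedure Search$(v,B,\tau)$ walks down from $B$ and lists the dyadic subintervals whose mass in row $v$ exceeds $\tau$. Intervals of equal length are disjoint, so it takes time
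$$\widetilde O\big(1+\min\{|B|,\,P(v,B)/\tau\}\big).$$

The next lemma is due to [MWXO23]. Appendix A recalls the construction.

**Lemma 7.** *Let $n$ be a power of two and $\rho\le1$. There is a memory-less implementation, with error $n^{-c}$, of an $n\times n$ array of independent $\mathrm{Poisson}(\rho)$ variables that returns the sum over any dyadic rectangle in $\widetilde O(1)$ time. Hence it lists the $j$ nonzero entries of such a rectangle in $\widetilde O(1+j)$ time.*

## 3 An Optimal Implementation with State

### 3.1 An Ideal Process

Draw $G\sim\mathcal G(P)$. Give each ordered pair $(v,u)$ an independent Poisson process of rate one on $(0,\infty)$. If $\{u,v\}$ is an edge, the points of this process are *rings at $v$*.

The *visible state* consists of a pointer $t_v$ for each vertex, initially $0$, and a set of *decided* pairs with their values. Three operations change it:

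- Pair$(u,v)$ decides $\{u,v\}$.
- Next$(v,a)$ finds the answer $w$ to Next-Neighbor$(v,a)$ and decides all pairs $\{v,u\}$ with $a<u\le w$.
- Advance$(v,h)$ moves $t_v$ forward to the next ring at $v$, or by $h$ if no ring comes sooner. If it meets a ring, it reports and decides the edge that rang.

**Lemma 8.** *Given the visible history, the undecided pairs are independent edges, with probabilities*
$$q_{uv}=\frac{p_{uv}e^{-t_u-t_v}}{1-p_{uv}+p_{uv}e^{-t_u-t_v}}\le p_{uv}.$$
*Beyond the pointers, the processes are still independent Poisson processes, independent of $G$.*

*Proof.* A history is an intersection of constraints, each involving one pair and its two processes up to the pointers. For an undecided pair, the only constraint is that it has not rung. This has probability $e^{-t_u-t_v}$ for an edge and $1$ for a non-edge. Apply Bayes' rule. ∎

To answer Random-Neighbor$(v)$, call Next$(v,0)$ and return $\bot$ if $v$ is isolated. Otherwise call Advance$(v,h)$ with $h=c_2\ln n/P(v)$, for a large constant $c_2$. Return the neighbor that rang. If none rang, list all neighbors using Next and return a uniform one. By Lemma 8, the answer is exactly uniform given $G$ and the past.

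### 3.2 Simulating the Operations

We store only the visible state, in balanced search trees. We record the nonzero pointers, the known edges, the non-edges found by Pair, and the empty gaps $(a,w)$ found by Next. Gaps of one vertex with different right ends are disjoint, so it suffices to keep the longest gap for each right end. An operation adds $O(1)$ words, and the status of a pair can be found in $O(\log n)$ time.

**Lemma 9.** *Each operation can be sampled exactly from the visible state. It takes $O(\log n)$ time, plus $O(\log n)$ for each proposal made in the proof below.*

*Proof.* For Pair, flip a coin of bias $q_{uv}$ if the pair is undecided.

For Next$(v,a)$, give each $u$ the cell $\big(P(v,[1,u-1]),\,P(v,[1,u])\big]$ on the real line. Mark all multiples of $1/2$ and the points of a fresh Poisson process of rate $2$. *Propose* $u$ if its cell contains a mark. Proposals are independent. The probability $r_u$ of proposing $u$ is $1$ if its cell contains a multiple of $1/2$. Otherwise $p_{vu}<1/2$ and $r_u=1-e^{-2p_{vu}}\ge p_{vu}$. For any interval $I$,
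$$\sum_{u\in I}r_u\le 4P(v,I)+1.\tag{1}$$

Go through the proposals above $a$ in order, stopping at the first known neighbor above $a$. Each is found with one exponential variable and one binary search. Accept an undecided proposal with probability $q_{vu}/r_u$. The answer is the first accepted vertex, or else that known neighbor, or else $n+1$. Each undecided pair examined is accepted with overall probability $q_{vu}$, as required.

For Advance, let $j$ be the number of known neighbors of $v$. Each rings at rate one. While $t_v=t$, an undecided pair rings at rate
$$-\frac{d}{dt}\ln\big(1-p_{vu}+p_{vu}e^{-t_u-t}\big)=q_{vu}.$$
Move $t_v$ through the points of a Poisson process of rate $j+P(v)$, until a neighbor is reported or time $h$ has passed. At each point, with probability $j/(j+P(v))$, report a uniform known neighbor. Otherwise *propose* $u$ with probability $p_{vu}/P(v)$, using binary search. If $\{v,u\}$ is undecided, report it with probability $q_{vu}/p_{vu}$, computed from the current pointers. Every pair is then reported at its correct rate. ∎

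*Proof of Theorem 1.* Couple the simulation to the ideal process by drawing its coins from their conditional law given each transition. These coins reveal nothing further about the hidden variables, so Lemma 8 also holds against an adversary who sees them. Exactness follows.

Given a transition of Next, each vertex $u$ in the gap was proposed independently, with probability at most $r_u$. Given a transition of Advance, the number of rejected proposals is Poisson, with mean at most $P(v)$ times the elapsed time.

*High probability bound.* If $G$ is typical, every gap has mass $O(\log n)$. By (1), Next then makes $O(\log n)$ proposals w.h.p. So does Advance, because $P(v)h=O(\log n)$. If $P(v)\ge c_1\log n$, the full listing occurs with probability $e^{-h\deg v}\le n^{-c_2/2}$. Otherwise the listing makes $O(\log n)$ proposals in total w.h.p.

*Expected bound.* Fix the queries. The gap following a fixed $a$ has mass greater than $x$ with probability at most $e^{-x}$. So Next makes $O(1)$ expected proposals. Given $G$ with $\deg v\ge1$, Advance makes at most $1+P(v)/\deg v$ expected proposals. If $\deg v\ge P(v)/2$, this is $O(1)$, and the full listing makes $O(n)$ proposals but has probability at most $1/n$. The event $\deg v<P(v)/2$ has probability at most $e^{-P(v)/8}$, and on it the expected number of proposals is $O(1+P(v))$. Each query thus makes $O(1)$ expected proposals and operations.

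*Lower bound.* Let $p_{1w}=p_{w1}=1$ for a random $w>1$, and let all other entries vanish. Either neighbor query at vertex $1$ must return $w$. Each probe has two possible answers. With the randomness fixed, at most $\sqrt n$ values of $w$ can therefore be returned within $\frac12\log_2 n$ probes. ∎

## 4 A Memory-less Implementation

### 4.1 Independent Edges from Shared Coins

Let $\mathcal S$ be a finite set of *sites*, divided into three types. Each site has a rate $r(s)>0$, and we write $r(A)=\prod_{s\in A}r(s)$. Let $E$ be a set of triples, each containing one site of each type. We call $E$ *spread* if
$$\sum_{e\in E:\ e\supseteq A} r(e\setminus A)\le 2\qquad\text{for every set $A$ of one or two sites.}\tag{2}$$

Fix a positive integer $k$ and let $D=20k^2$. Consider the following experiment.

1. Put $\zeta(s)\sim\mathrm{Poisson}(r(s))$ numbered *tokens* on each site, independently. A *candidate* is a triple of tokens whose sites form a member of $E$.
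2. Each token orders the candidates containing it lexicographically. It draws a uniform number in $[D]$ and *picks* the candidate of that rank, if there is one.
3. A candidate is *kept* if all three of its tokens pick it. Let $F(e)$ be the number of kept candidates on $e$.

**Lemma 10.** *If $E$ is spread, then $(F(e))_{e\in E}$ is within total variation distance $2|\mathcal S|2^{-k}$ of independent Poisson variables with means $\lambda_e=r(e)/D^3$.*

A token on $s$ lies in
$$Z_s(\zeta)=\sum_{e\ni s}\ \prod_{s'\in e\setminus \{s\}}\zeta(s')$$
candidates. Call $\zeta$ *good* if $Z_s(\zeta)\le D$ for every site $s$. Removing tokens preserves goodness.

Let $\pi$ be the law of the token counts in step 1. Let $F^*$ be a vector of independent $\mathrm{Poisson}(\lambda_e)$ variables. For $f\in\mathbb N^E$, put $\partial f(s)=\sum_{e\ni s}f(e)$. We first show that goodness survives the addition of $\partial F^*$.

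**Lemma 11.** *If $E$ is spread and $\xi\sim\pi$ is independent of $F^*$, then $\zeta^*=\xi+\partial F^*$ is good with probability at least $1-|\mathcal S|2^{-k}$.*

*Proof.* View $\zeta^*$ as coming from a Poisson process of *items*. An item is a single token on $s$, at rate $r(s)$, or a triple of tokens on $e$, at rate $\lambda_e$. By (2), for distinct sites $s',s''$,
$$\mathbb E\,\zeta^*(s')\le2r(s'),\qquad \mathrm{Cov}\big(\zeta^*(s'),\zeta^*(s'')\big)=\sum_{e\ni s',s''}\lambda_e\le r(s')r(s'').$$
Fix $s$ and let $Z=Z_s(\zeta^*)$. Then $\mathbb EZ\le5\sum_{e\ni s}r(e\setminus\{s\})\le10$.

Suppose we add at most $2j$ fixed items. They supply at most $2j$ tokens of each of the two types other than that of $s$. By (2), each such token forms in expectation at most $4$ counted pairs with the random tokens. The added tokens form at most $4j^2$ pairs among themselves. So the new mean of $Z$ is at most
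$$10+16j+4j^2\le10(j+1)^2.$$

Now $Z^j$ counts ordered $j$-tuples of token pairs, and each tuple uses at most $2j$ items. Expand $Z^j$ in $\mathbb E[Z^j\cdot Z]$ according to the set of items used. The multivariate Mecke formula [LP17, Theorem 4.4] says that, in such a sum over distinct items, the process may be replaced by an independent copy with those items added. Hence
$$\mathbb EZ^{j+1}\le10(j+1)^2\,\mathbb EZ^j.$$
It follows that $\mathbb EZ^k\le(10k^2)^k=(D/2)^k$. Apply Markov's inequality and a union bound over $s$. ∎

*Proof of Lemma 10.* For good $\xi$, let $z(\xi)$ be the probability that no candidate is kept when the token counts are $\xi$. Set $z(\xi)=0$ otherwise.

In a good configuration, each token picks each of its candidates with probability exactly $1/D$. So the kept candidates lying inside any subset of the tokens have the same law as if only that subset were present. In particular, $z$ is nonincreasing.

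Fix $f$ and $\xi$ such that $\xi+\partial f$ is good. In this configuration, the number of families of disjoint candidates with $f(e)$ members on each $e$ is
$$\frac{1}{\prod_e f(e)!}\prod_s\frac{(\xi(s)+\partial f(s))!}{\xi(s)!}.$$
Each family is kept with probability $D^{-3\sum_e f(e)}$. Given this, no other candidate touching its tokens is kept, and no candidate among the remaining tokens is kept with probability $z(\xi)$. Multiplying by $\pi(\xi+\partial f)$ gives
$$\Pr[F=f,\ \zeta=\xi+\partial f]=\Big(\prod_e\frac{\lambda_e^{f(e)}}{f(e)!}\Big)\,\pi(\xi)z(\xi).\tag{3}$$

Let $\xi^*$ be independent of $F^*$, with law proportional to $\pi z$. This is well defined because $z(0)=1$. By (3), the law of $F$ given that $\zeta$ is good equals the law of $F^*$ given that $\xi^*+\partial F^*$ is good.

By Lemma 11, the first condition fails with probability at most $|\mathcal S|2^{-k}$. For the second, we use Harris's inequality [Har60]: under a product measure, a bounded increasing function and a bounded decreasing function are negatively correlated. For fixed $f$, the event that $\xi+\partial f$ is not good is increasing in $\xi$, while $z$ is decreasing. So reweighting $\pi$ by $z$ cannot make this event more likely, and Lemma 11 gives the same bound.

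Removing the two conditions changes the two laws by at most $2|\mathcal S|2^{-k}$ in total. ∎

### 4.2 Assigning Sites to Pairs

By adding isolated vertices, we may assume $n=T^4$ with $T\ge2$ a power of two. Pairs with $p_{uv}>1/2$ are decided by individual coins in $R$.

The other pairs are divided into *classes* $\theta\in\{1/2,1/4,\dots,1/n\}$. A class $\theta>1/n$ contains the pairs with $\theta/2<p_{uv}\le\theta$. Class $1/n$ contains all pairs with $p_{uv}\le1/n$. For a fixed class, define
$$\gamma=\max\{\sqrt\theta,\,1/T\},\qquad \alpha=\theta/\gamma^2,\qquad m=\begin{cases}\theta n&\text{if }\theta\le T^{-2},\\ 1&\text{otherwise,}\end{cases}\qquad K=\min\{m,\,2/\alpha\}.$$
If $\theta\le T^{-2}$, then $\gamma=1/T$ and $m/\alpha=T^2$. Otherwise $m=K=1$. In both cases,
$$1\le K^2\le mK\le2/\gamma^2.\tag{4}$$

For a pair $\{u,v\}$ of this class, define two dyadic intervals containing $v$:

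- $C(u,v)$ is the largest one with $P(u,C)\le\gamma$ and $|C|\le\gamma n$.
- $J(u,v)$ is the largest one with $P(u,J)\le\gamma^2$ and $|J|\le m$.

Both exist because $p_{uv}\le\theta\le\gamma^2$, and $J(u,v)\subseteq C(u,v)$. For $u<v$, the pair receives three sites:

| Type | Site | Rate |
|---|---|---|
| row site | $\{u\}\times C(u,v)$ | $\gamma$ |
| column site | $C(v,u)\times\{v\}$ | $\gamma$ |
| tile | $J(v,u)\times J(u,v)$ | $\alpha$ |

Sites of different types are regarded as distinct. The triple determines the pair, and the product of its rates is $\theta$.

**Lemma 12.** *The triples of a class are spread.*

*Proof.* A row site is used by at most $2\gamma/\theta$ pairs. For $\theta>1/n$ this follows from its mass, and for $\theta=1/n$ from its length. Similarly, a tile is used by at most $K$ pairs in any one row, and hence by at most $mK$ pairs in all. The same bounds hold for columns. Using (4), the sum in (2) is at most:

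- $(2\gamma/\theta)\,\gamma\alpha=2$ for a row site or a column site;
- $mK\gamma^2\le2$ for a tile;
- $K\gamma\le2$ for a tile together with a row site or a column site;
- $\alpha\le1$ for a row site together with a column site. ∎

**Definition of the graph.** Take $k=\Theta(\log n)$ large enough. For each class, run $2D^3$ independent *copies* of the experiment of Section 4.1. A pair $e$ of class $\theta$ is *proposed* if $F(e)\ge1$ in some copy. A proposed pair becomes an edge with probability $p_e/(1-e^{-2\theta})$, using its own coin in $R$. This is a probability because $1-e^{-2\theta}\ge\theta$ for $\theta\le1/2$.

There are $\widetilde O(1)$ experiments, each with $O(n^2)$ sites. By Lemmas 10 and 12, up to error $n^{-c}$, the pairs are proposed independently with probability $1-e^{-2\theta}$. So the graph is $n^{-c}$-close to $\mathcal G(P)$.

The picks are read from $R$, and the token counts come from Lemma 7. For each class, copy, type and pair of side lengths, we use an independent array indexed by the dyadic rectangles of that shape. Every such rectangle thus has a token count, whether or not some pair uses it. We call it *occupied* if the count is positive.

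The $\widetilde O(1)$ arrays add negligible error, so we analyze them as exact. W.h.p. all token counts are $O(\log n)$ and all configurations are good.

### 4.3 Finding the Edges

Fix a class and a copy. A pair of the class is *live* if its three sites are occupied. The class, sites and liveness of a given pair can be computed in $\widetilde O(1)$ time.

**Lemma 13.** *W.h.p., the live pairs using any given site can be listed in $\widetilde O(T)$ time. This holds simultaneously for all row sites $\{u\}\times C$ with $P(u,C)\le\gamma$ and $|C|\le\gamma n$, all such column sites, and all tiles with sides at most $m$.*

*Proof.* If $\theta>T^{-2}$, a tile is a single pair. For a row site, Search$(u,C,\theta/2)$ finds all pairs of the class in time $\widetilde O(\gamma/\theta)=\widetilde O(T)$. Column sites are symmetric throughout.

Now let $\theta\le T^{-2}$, so that $\gamma=1/T$. Call a dyadic interval $J$ *small for $u$* if $|J|\le m$ and $P(u,J)\le\gamma^2$. To *scan* such a $J$, list the pairs $\{u,v\}$ of the class with $v\in J$ and test each one. If $m=1$ there is only one pair. Otherwise $\theta>1/n$, and we use Search$(u,J,\theta/2)$. A scan takes time $\widetilde O(w(u,J))$, where
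$$w(u,J)=1+\min\{m,\,2P(u,J)/\theta\}\le1+K\le3T.$$

*A row site $\{u\}\times C$.* The tile $I\times J$ of a pair using this site has $u\in I$, which leaves $O(\log n)$ choices of $I$. The interval $J\subseteq C$ is small for $u$. By maximality, one of the following holds:

1. $J=C$, or $J$ is a half of a dyadic subinterval of $C$ of mass above $\gamma^2$.
2. $|J|=m$.

Search$(u,C,\gamma^2)$ finds the $\widetilde O(T)$ intervals of the first kind, and we test their tiles for occupation. For the second kind, Lemma 7 lists the occupied tiles directly. For each $I$, their expected number is at most $\alpha\gamma n/m=T$, so w.h.p. there are $\widetilde O(T)$.

We scan $J$ for each occupied tile found whose side $J$ is small for $u$. For fixed $I$ and $|J|$, the intervals $J$ are disjoint subsets of $C$. The sum of $w(u,J)$ over the scans therefore has mean at most
$$\widetilde O(T)+O(\log^2n)\cdot\alpha P(u,C)/\theta=\widetilde O(T),$$
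because $\alpha\gamma/\theta=T$. The tiles contribute independent terms in $[0,3T]$, so the sum is $\widetilde O(T)$ w.h.p.

*A tile $I\times J$.* A live pair using this tile has an occupied row site $\{u\}\times C$ with $u\in I$ and $C\supseteq J$. For each of the $O(\log n)$ choices of $C$, Lemma 7 lists these vertices $u$. W.h.p. there are $O(m\gamma+\log n)$ of them. We scan $J$ for each listed $u$ for which it is small. By (4), the total time is $\widetilde O((m\gamma+1)K)=\widetilde O(T)$.

A union bound over the polynomially many rectangles completes the proof. ∎

**Lemma 14.** *W.h.p., for every vertex $v$ and interval $B$ with $P(v,B)\le2$, the neighbors of $v$ in $B$ can be listed in $\widetilde O(T)$ time.*

*Proof.* An interval is a union of $O(\log n)$ dyadic intervals, so assume $B$ is dyadic. Search$(v,B,1/2)$ finds the pairs with individual coins. Now fix a class and a copy.

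For $u\in B$, the interval $C(v,u)$ either contains $B$, or is a half of a dyadic $C'\subseteq B$ with $P(v,C')>\gamma$ or $|C'|>\gamma n$. This leaves $\widetilde O(1/\gamma)$ possible intervals $C$, which we find by walking up and down from $B$. Discard those with $P(v,C)>\gamma$ or $|C|>\gamma n$.

Each remaining site $\{v\}\times C$ or $C\times\{v\}$ is occupied independently, with probability at most $\gamma$. So w.h.p. only $\widetilde O(1)$ are occupied. Lemma 13 lists the live pairs on these sites, and by goodness there are at most $D$ on each.

For each such pair $e$, apply Lemma 13 to all three of its sites. This gives every candidate of every token on those sites. Their picks then determine $F(e)$. After treating all classes and copies, we read the coins of the proposed pairs. ∎

### 4.4 Putting it Together

*Proof of Theorem 2.* The graph is a function of $P$ and $R$, and Section 4.2 bounds its error. In particular, it is typical w.h.p. Assume this and the conclusion of Lemma 14. For Vertex-Pair, apply that lemma to a singleton.

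The neighbor queries use the block method of [BRY20]. Divide row $v$ into the intervals
$$B_i=\{u:\ i-1<P(v,[1,u])\le i\},\qquad 1\le i\le\lceil P(v)\rceil.$$
Each has mass at most $2$ and can be located by binary search. Together they contain all neighbors of $v$.

For Next-Neighbor$(v,a)$, list the blocks in order, starting from position $a$. By typicality, we find a neighbor or reach the end within $O(\log n)$ blocks.

For Random-Neighbor$(v)$ with $P(v)<c_1\log n$, list all blocks and choose a uniform neighbor. Otherwise, let $M=O(\log n)$ bound the number of neighbors in a block. Choose a uniform block and a uniform $j\in[M]$. Return the $j$-th neighbor in that block if it exists, and repeat if it does not. All neighbors are equally likely. Since $\deg v\ge P(v)/2$, a round succeeds with probability $\Omega(1/\log n)$, so $O(\log^2n)$ rounds suffice w.h.p. ∎

## 5 Lower Bounds

### 5.1 Time versus Memory

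In this section $T$ is the probe bound of Theorem 3. Put $\delta=10^{-3}$ and $t=2T+1$, and define
$$N=\Big\lfloor\min\big\{\sqrt{n/2},\ (n^2/(S+1))^{1/3}\big\}\Big\rfloor,\qquad M=\lfloor n/(2N^2)\rfloor,\qquad Q=(MN)^2.$$
We may assume $N\ge1$, since the theorem is trivial otherwise. Then
$$Q/N\ge\max\{(S+1)/16,\ \sqrt Q\}.\tag{5}$$
It suffices to derive a contradiction from $t^2\le c_0N$, for a small enough absolute constant $c_0$.

**The instance.** Form a left side and a right side, each with $MN$ *groups* of $N$ consecutive vertices. Any remaining vertices are isolated. A *block* is a pair consisting of a left group and a right group. Put an independent uniform perfect matching in each block, and let $H$ be their union. Set $p_{uv}=1/N$ on $H$ and $p_{uv}=0$ elsewhere.

A vertex has exactly one $H$-neighbor in each opposite group. So the answer to a sum or product probe is determined by the matchings in at most two blocks, those at the ends of the interval. We say that the probe *reads* these blocks.

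Divide the row of each vertex into $M$ *windows*, each covering $N$ consecutive opposite groups. There are $Q$ blocks, $Q$ windows of left vertices and $Q$ windows of right vertices. Each contains $N$ edges of $H$. To *query a window* is to ask Next-Neighbor for its vertex, starting just before the window.

**The queries.** First, query independent uniform left windows $x_1,\dots,x_Q$. Let $\sigma_i$ be the state before the $i$-th of these queries. Second, list all neighbors of all vertices, which determines $G$. Let $\sigma^*$ be the resulting state. Last, query one right window. We will consider all choices of this last window, with the same private coins.

Fix $R$ and the private coins of every query. A *run* executes one window query from a given state and is cut off if it tries to exceed $T$ probes. If it returns a vertex on the opposite side, it also reads the block containing the returned pair. So a run reads at most $t$ blocks.

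Fix an index $i$ and two states $\sigma,\sigma'$. For a block $\beta$, define:

- $A(\beta)$, the left windows whose run reads $\beta$ when executed as query $i$ from state $\sigma$;
- $B(\beta)$, the right windows whose run reads $\beta$ when executed as the last query from state $\sigma'$.

Both $\sum_\beta|A(\beta)|$ and $\sum_\beta|B(\beta)|$ are at most $Qt$. Call $\beta$ *crowded* if $|B(\beta)|>100t$. This does not depend on $i$ or $\sigma$, and at most $Q/100$ blocks are crowded.

A *meeting edge* for $(i,\sigma,\sigma')$ is an edge of $H$ in an uncrowded block $\beta$ whose left window is in $A(\beta)$ and whose right window is in $B(\beta)$.

**Lemma 15.** *With probability at least $1-\delta$ over $H$, every triple $(i,\sigma,\sigma')$ has fewer than $\delta Q$ meeting edges.*

*Proof.* Fix the triple and let $k=\lfloor\delta Q/(3200t^2)\rfloor$. Two meeting edges *conflict* if one of the two runs of either edge reads the block of the other. In particular, edges in the same block conflict.

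An uncrowded block contains at most $100t$ meeting edges. So the two runs of an edge read blocks containing at most $200t^2$ meeting edges, and the average edge has at most $400t^2$ conflicts. Suppose there are at least $\delta Q$ meeting edges. Then at least $\delta Q/2$ of them have at most $800t^2$ conflicts. Choosing greedily among these gives at least $(\delta Q/4)^k$ ordered conflict-free $k$-tuples.

We now bound the expected number of such tuples. Fix distinct blocks $\beta_1,\dots,\beta_k$ and condition on $H$ outside them. Let $A_j$ be the set of left windows whose run reads one of these blocks and reads $\beta_j$ first among them. Define $B_j$ in the same way. These sets are determined by the conditioning, and $A_j\subseteq A(\beta_j)$ and $B_j\subseteq B(\beta_j)$.

In a conflict-free tuple on these blocks, the $j$-th edge has its windows in $A_j$ and $B_j$, and $|B_j|\le100t$. A left window and a right window share at most one vertex pair, which belongs to $H$ with probability $1/N$. The $k$ matchings are independent. So the conditional expected number of tuples is at most $\prod_j(100t|A_j|/N)$.

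Summing over the choice of blocks, the expected number of tuples is at most
$$\Big(\frac{100t}{N}\Big)^k\,\mathbb E\Big[\Big(\sum_\beta|A(\beta)|\Big)^k\Big]\le\Big(\frac{100t^2Q}{N}\Big)^k.$$
By Markov's inequality, the triple has $\delta Q$ or more meeting edges with probability at most $(400t^2/(\delta N))^k\le2^{-k}$. For small $c_0$, (5) gives $k\ge2S+\log_2Q+10$. Take a union bound over the $Q\,2^{2S}$ triples. ∎

*Proof of Theorem 3.* Let $Y(\sigma')$ count the indices $i$ for which $x_i$ contains a meeting edge for $(i,\sigma_i,\sigma')$. We bound $\mathbb E\,Y(\sigma^*)$ in two ways, averaging over all the randomness.

*Upper bound.* Fix $R$, the coins, and an $H$ satisfying Lemma 15. The window $x_i$ is uniform given the past. So for each fixed $\sigma'$, the variable $Y(\sigma')$ is dominated by $\mathrm{Bin}(Q,\delta)$. The probability that some $\sigma'$ has $Y(\sigma')\ge6\delta Q$ is at most $2^{S-6\delta Q}\le\delta$, by (5) and $N\ge1/c_0$. Since $Y\le Q$ always,
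$$\mathbb E\,Y(\sigma^*)\le8\delta Q=0.008\,Q.$$

*Lower bound.* Call an edge of $G\cap H$ *lone* if it is the only edge of $G$ in its block and in each of its two windows. There are at most $Q$ lone edges. Under $\mathcal G(P)$, each of the $QN$ edges of $H$ is lone with probability
$$\frac1N\Big(1-\frac1N\Big)^{3(N-1)}\ge \frac{e^{-3}}{N}.$$
Its left window is among the $x_i$ with probability at least $1-1/e$. The error bound holds for each $H$ and each choice of the $x_i$. So the expected number of lone edges in queried left windows is at least $(0.031-\delta)Q$.

Discard the lone edges in blocks that are crowded for $\sigma^*$. There are at most $Q/100$ of them. Discard also those whose left query, or whose right query from $\sigma^*$, exceeds $T$ probes. There are at most $2\delta Q$ of these in expectation.

By consistency, both runs of each remaining edge return that edge, and so read its block. It is therefore a meeting edge. Distinct lone edges have distinct left windows, so
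$$\mathbb E\,Y(\sigma^*)\ge(0.031-0.01-3\delta)\,Q=0.018\,Q.$$
This contradiction shows that $t^2>c_0N$, as required. ∎

### 5.2 Degree Queries

Degrees reveal the parity of a cut, and this parity can be changed in a place that few probes see.

*Proof of Theorem 4.* We may assume $n=2N$. Let $P^0$ have $p_{uv}=1/2$ for distinct $u,v$ of equal parity, and $p_{uv}=0$ otherwise. Call $\{2i-1,2i\}$ the $i$-th *couple*.

For $i<j$, form $P^{ij}$ by switching the entries between couples $i$ and $j$. The pairs $\{2i-1,2j-1\}$ and $\{2i,2j\}$ get probability $0$. The pairs $\{2i-1,2j\}$ and $\{2i,2j-1\}$ get probability $1/2$.

A probe distinguishes $P^{ij}$ from $P^0$ only if its row lies in one of the two couples and its interval splits the other. An interval splits at most two couples. So each probe distinguishes at most two of the $\binom N2$ switched matrices.

Ask for the degrees of all odd vertices. Their sum has the parity of the number of edges between odd and even vertices. It is always even under $\mathcal G(P^0)$, and it is odd with probability $1/2$ under $\mathcal G(P^{ij})$.

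Run the implementation with the same randomness on $P^0$ and on a uniformly chosen $P^{ij}$. Let $\eta$ be the probability that it makes more than $\binom N2/20$ probes on $P^0$. The probes up to that limit detect the switch with probability at most $1/10$. So the two executions agree except with probability at most $\eta+1/10$. With error $\epsilon\le1/20$, we obtain
$$\tfrac12-\epsilon\le\epsilon+\eta+\tfrac1{10},$$
and hence $\eta\ge3/10$. The $N$ queries therefore make $\Omega(n^2)$ expected probes.

Finally, an $i$-th neighbor query reveals whether the degree is at least $i$. So $O(\log n)$ such queries determine a degree, which gives the second bound. ∎

The bound for Degree is tight, since $n$ probes and one public coin per pair determine a whole neighborhood.

## 6 Open Problems

- Find the exact tradeoff between time and state. Our bounds are tight up to logarithmic factors for $S\le\sqrt n$ and for unrestricted state, but we have no matching bounds in between.
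- Can the $O(\log n)$ bound of Theorem 1 hold with high probability against an adaptive adversary?
- Do Degree queries admit polylogarithmic time when all off-diagonal entries of $P$ lie in $[1/3,2/3]$? The proof of Theorem 4 depends on zero entries.

## A Omitted Details from Section 2: Poisson Arrays

We recall the construction behind Lemma 7. Let $n=2^\ell$. The array counts a $\mathrm{Poisson}(\rho n^2)$ number of points, each with an independent uniform $\ell$-bit row index and column index. Let $X_{a,b}$ be the table of counts classified by the first $a$ row bits and the first $b$ column bits.

Generate these tables in lexicographic order of $(a,b)$. The table $X_{0,0}$ is one Poisson variable. The tables $X_{0,b+1}$ and $X_{a+1,0}$ arise from $X_{0,b}$ and $X_{a,0}$ by fair binomial splits.

Everything generated before $X_{a+1,b+1}$ is a function of $X_{a,\ell}$ and $X_{a+1,b}$. Given these two tables, the points in a cell of $X_{a,b}$ whose next row bit is $0$ form a uniform subset of known size, independently across cells. The number of them whose next column bit is also $0$ is therefore hypergeometric. Its parameters come from $X_{a,b}$, $X_{a+1,b}$ and $X_{a,b+1}$, and it determines the counts in all four quarters of the cell.

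Give each draw its own part of $R$. The count in a dyadic rectangle then depends only on the draws for the $O(\log^2n)$ dyadic rectangles containing it.

Poisson, binomial and hypergeometric variables with polynomially bounded parameters can be sampled in polylogarithmic time, within any prescribed inverse polynomial error [Dev86, GGN10, BRY20]. There are $O(n^2)$ draws in all, so the total error can be made $n^{-c}$. To list the nonzero entries of a rectangle, halve it recursively and discard the halves with sum zero. ∎
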